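# Automatic-Countermodel Sets of Existential Rules

Claude

*Autonomous unpublished manuscript*

### A Criterion That Captures All Decidable Ontologies

**Abstract.** Finite treewidth, finite cliquewidth and finite controllability are sufficient conditions for decidable querying under existential rules. We give a model-theoretic condition that is also necessary, up to the choice of auxiliary predicates. A rule set is an *automatic-countermodel set* (**acs**) if every non-entailed conjunctive query fails in some ω-tree-automatic model. One algorithm decides entailment for the whole class, which contains the bounded-treewidth, finite-cliquewidth and finitely controllable sets. Our main theorem is that an ontology has decidable conjunctive query entailment *if and only if* some **acs** rule set defines it. The characterization extends to queries expressible in both datalog and monadic second-order logic. It fails for finite countermodels and for countermodels of finite cliquewidth.

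## 1 Introduction

Query entailment under existential rules is undecidable, and a long line of work looks for general reasons that make it decidable. The rule set may have universal models that are finite (**fes**), of finite treewidth (**bts**) [2], of finite cliquewidth (**fcs**) [13], or of finite partitionwidth [14]. It may be first-order rewritable (**fus**) [2]. It may also be finitely controllable (**fc**), a property that does not even cover **bts** [19]. When introducing **fcs**, Feller, Lyon, Ostropolski-Nalewaja and Rudolph asked for still more general model-theoretic criteria [13]. We ask whether this search has an end:

> Is there a model-theoretic criterion that accounts for *every* case of decidable querying?

Some freedom to rewrite the rules is indispensable. Let $\mathcal R_e$ simulate the $e$-th Turing machine and derive $\exists x\,\mathsf{Halt}(x)$ if it stops. For each $e$, the queries about $\mathsf{Halt}$ are trivially decidable. Yet no criterion that comes with a uniform algorithm can hold for all $\mathcal R_e$. We therefore consider rule sets up to the *ontology* they define, that is, the set of entailed pairs of a database and a query over given signatures [23, 24].

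Even with this freedom, width measures do not suffice. Consider the ontology asserting that every finite triangle-free graph occurs. Its entailment problem is decidable. But any model that avoids a triangle has infinite chromatic number, and hence infinite cliquewidth, whichever rules are used.

The remedy is a small change to the decidability argument for **fcs**. That argument interprets models in the infinite tree, with tree nodes as elements. We let the elements be tuples of *sets* of nodes. The resulting ω-tree-automatic structures [3] still have decidable first-order theories. We prove the following.

- A single algorithm decides entailment whenever automatic countermodels exist (Section 3).
- The criterion subsumes **fc** and the width-based classes above. For the latter it covers all datalog/MSO queries (DaMSOQs), and the algorithm needs only the datalog program as input (Section 4).
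- **The criterion is complete.** Every decidable ontology is defined by an **acs** rule set. If its DaMSOQ entailment is decidable, the rule set can be given automatic countermodels for all non-entailed DaMSOQs as well (Section 5).
- Neither **fc** nor the width-based classes are complete, and automatic countermodels cannot be supplied for arbitrary datalog queries (Section 6).

The closest earlier result is due to Bourgaux, Carral, Krötzsch, Rudolph and Thomazo [7]. They show that chase-terminating rules express every *single* decidable homomorphism-closed query. We need one rule set that answers all queries at once, and by the example above no terminating rule set can do this. Zhang et al. [23, 24] characterize the *recursively enumerable* ontologies, where no decision procedure is involved. Tree automata have been used for model building by Peltier [20]. In form, our theorem resembles the Boone–Higman characterization of groups with solvable word problem [6].

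Two technical proofs are given in the appendices.

## 2 Preliminaries

**Instances and rules.** An *instance* $J$ is a set of atoms over constants and nulls, of any cardinality, and $\mathsf{dom}(J)$ is its set of terms. A *database* is a finite instance without nulls. Homomorphisms fix constants. An *existential rule* is a constant-free sentence $\forall\bar x\bar y\,(\beta(\bar x,\bar y)\to\exists\bar z\,\eta(\bar y,\bar z))$, where $\beta$ and $\eta$ are conjunctions of atoms and all of $\bar x,\bar y$ occur in $\beta$. The body $\beta$ may be empty. Rule sets are finite. The Skolem chase of $(D,\mathcal R)$ is a *universal model*: it maps homomorphically into every model. The domain predicate $\top$ of [13] is treated as an ordinary predicate defined by rules.

**Queries.** We write BCQ for Boolean conjunctive query and UCQ for a finite union of BCQs. We identify a BCQ with a finite instance. Queries may contain constants, and those of a query asked over $D$ belong to $\mathsf{dom}(D)$.

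A *datalog query* $\mathfrak q$ is a finite set of rules without existential variables whose heads use fresh *IDB predicates*, among them a nullary $\mathsf{Goal}$. All non-IDB predicates have positive arity. An *invariant* of $\mathfrak q$ on $J$ is a set of IDB atoms that omits $\mathsf{Goal}$ and, together with $J$, satisfies these rules. We have $J\not\models\mathfrak q$ iff an invariant exists. Datalog queries are preserved under homomorphisms, and one that holds in $J$ holds in a finite part of $J$. UCQs are the datalog queries that use no IDB predicate except $\mathsf{Goal}$.

A *DaMSOQ* is a datalog query that is equivalent, on countable instances, to a sentence of monadic second-order logic (MSO). Unlike in [13], this sentence is not part of the input.

**Sums and types.** Fix a finite set $K$ of constants. An instance is *over* $K$ if all its constants lie in $K$. We view it as a structure with universe $K\cup\mathsf{dom}(J)$. The *sum* $\bigoplus_g J_g$ is the union of the $J_g$ after renaming their nulls apart.

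For a fixed quantifier rank, $\mathsf{tp}(J,\bar a)$ denotes the MSO type of the tuple $\bar a$ in $J$, with the elements of $K$ named. There are finitely many types for each length of $\bar a$, and each is defined by an MSO formula.

**Classical tools.** We use three facts throughout.

- *Composition* [18]. Suppose every null shared by $J$ and $J'$ occurs in both $\bar a$ and $\bar a'$. Then $\mathsf{tp}(J\cup J',\bar a\bar a')$ is determined by $\mathsf{tp}(J,\bar a)$, $\mathsf{tp}(J',\bar a')$ and the equalities between the two tuples.
- *Rabin's theorems* [21, 22]. The MSO theory of the tree $\mathcal T_k=\{1,\dots,k\}^*$ with its successor relations is decidable, uniformly in $k$. Every MSO formula that has a solution in $\mathcal T_k$ has a solution consisting of regular, and thus MSO-definable, sets.
- *Courcelle's containment theorem* [8]. It is decidable whether a datalog query implies a given MSO sentence that is preserved under homomorphisms.

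## 3 A Generic Criterion for Decidability

**Definition 1.** An instance with finitely many constants is *automatic* if, for some $k$ and $m$, its terms can be represented injectively by $m$-tuples of subsets of $\mathcal T_k$ so that its domain, relations and constants are MSO-definable in $\mathcal T_k$.

Automatic instances are closed under finite sums and first-order definitions. They may be uncountable.

**Definition 2.** An *automatic countermodel* for $\mathfrak q$ over $(D,\mathcal R)$ is a model of $(D,\mathcal R)$ together with an invariant of $\mathfrak q$ on it, such that their union is automatic. A rule set $\mathcal R$ is an *automatic-countermodel set* (**acs**) if, for every database $D$ and BCQ $q$ over its signature, either $(D,\mathcal R)\models q$ or $q$ has an automatic countermodel over $(D,\mathcal R)$.

For a UCQ the invariant is empty, so an automatic countermodel is just an automatic model in which the query is false.

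**Theorem 3.** *There is an algorithm that takes a database, a rule set and a datalog query, never answers the entailment question incorrectly, and halts whenever the query is entailed or has an automatic countermodel. In particular, BCQ entailment is decidable for* **acs**.

*Proof.* Run two searches in parallel. The first looks for a first-order proof of $\mathsf{Goal}$ from $D$, $\mathcal R$ and the rules of $\mathfrak q$. The second enumerates tuples of MSO formulas and tests whether they define an automatic countermodel. Each test is an MSO sentence about some $\mathcal T_k$, so it is decidable. ∎

## 4 DaMSOQs and Their Invariants

In this section $\mathfrak q$ is a DaMSOQ with constants in $K$, all instances are over $K$, and types have the quantifier rank of an MSO sentence equivalent to $\mathfrak q$. The two lemmas adapt ideas of Bodirsky, Knäuer and Rudolph [5]. The second also uses the canonical programs of Feder and Vardi [12].

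### 4.1 Automatic Countermodels and Width

**Lemma 4.** *Every countable instance $J$ has an extension $J^+$ by IDB atoms such that:*

1. *$J^+$ satisfies the rules of $\mathfrak q$;*
2. *$\mathsf{Goal}\in J^+$ only if $J\models\mathfrak q$;*
3. *whether $P(\bar a)\in J^+$ depends only on $P$ and $\mathsf{tp}(J,\bar a)$.*

*Proof.* Put $P(\bar a)$ into $J^+$ if there is a finite instance $e$ over the signature of $J$ with the following properties. The rules of $\mathfrak q$ derive $P(\bar a)$ from $e$; the instance $e$ shares no nulls with $J$ except those in $\bar a$; and

$$J\cup e\cup C\models\mathfrak q\quad\Longrightarrow\quad J\cup C\models\mathfrak q \tag{†}$$

for every countable $C$ that shares no nulls with $J\cup e$ except those in $\bar a$. Claim 3 follows by composition. Claim 2 follows by taking $C=\emptyset$.

The implication (†) remains true when $C$ shares further nulls with $J$, as long as it avoids the nulls of $e$ outside $\bar a$. To see this, let $J'$ be a copy of $J$ with all nulls outside $\bar a$ renamed. Apply (†) to $J'$ with context $J\cup C$, and then map $J'$ back onto $J$.

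For claim 1, take a rule instance whose body lies in $J^+$. Let $e_1,\dots,e_m$ witness its IDB atoms, with their nulls outside $J$ pairwise distinct. Their union, together with the non-IDB body atoms, derives the head $P(\bar a)$. Obtain $e$ from this instance by renaming all nulls outside $\bar a$.

Suppose $J\cup e\cup C\models\mathfrak q$, where we may assume that $C$ avoids the nulls of the $e_i$ outside $J$. Undoing the renaming gives $J\cup e_1\cup\dots\cup e_m\cup C\models\mathfrak q$. The stronger form of (†) removes the $e_i$ one at a time. Hence $e$ witnesses $P(\bar a)\in J^+$. ∎

Call an instance *tree-like* if it is MSO-interpretable in a finitely labelled $\mathcal T_2$, with single nodes representing terms. Finite instances are tree-like. So are instances of finite cliquewidth and, via reification, those of finite treewidth [13, Section 4]. The same holds for finite partitionwidth [4, 14].

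**Theorem 5.** *A DaMSOQ that fails in a tree-like model of $(D,\mathcal R)$ has an automatic countermodel. In particular,* **acs** *contains* **fes**, **bts**, **fcs**, **fc** *and the finite-partitionwidth sets.*

*Proof.* Fix the interpretation, using additional labels to mark the constants. The labellings from which it produces a model of $(D,\mathcal R)$ falsifying $\mathfrak q$ form a nonempty MSO-definable set. This set contains a definable labelling. For the resulting model $J$, Lemma 4 provides an invariant that is MSO-definable in $J$, and therefore in the tree. ∎

### 4.2 Invariants on Sums

A query can fail in two instances and hold in their sum. The next lemma replaces a DaMSOQ by one that can be checked summand by summand.

**Lemma 6 (Sum Lemma).** *Let $U$ be countable with $U\not\models\mathfrak q$. There are a datalog query $\mathfrak p$ and a finite instance $C_0$ such that:*

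1. *$U\not\models\mathfrak p$, and a countable $J$ satisfies $\mathfrak p$ iff $J\oplus C_0\models\mathfrak q$.*
2. *If every summand of $V=\bigoplus_g J_g$ carries an invariant of $\mathfrak p$, then $\mathfrak q$ has an invariant on $V$. It is first-order definable from $V$, the union of the given invariants, and the relation "being nulls of the same summand".*

*Proof.* **A class closed under sums.** Consider the countable instances $C\not\models\mathfrak q$ into which $U$ maps. For each of them, the class
$$\mathcal J=\{J\text{ countable}\mid J\oplus C\not\models\mathfrak q\}$$
is a union of types. Choose $C$ so that $\mathcal J$ is minimal. If $J\in\mathcal J$, then $J\oplus C$ is another candidate, whose class is contained in $\mathcal J$ and hence equals it. So $\mathcal J$ is closed under binary sums. As matches of $\mathfrak q$ are finite, it is closed under countable sums. It contains $U$ and $C$.

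For each of the finitely many types outside $\mathcal J$, a finite part of $C$ suffices to make $\mathfrak q$ true. Let $C_0$ be the union of these parts. Then $J\in\mathcal J$ iff $J\oplus C_0\not\models\mathfrak q$.

**The query $\mathfrak p$.** Let $r$ bound the arities and the number of variables per rule in $\mathfrak q$. For $j\le r$, let $T_j$ be the set of types of $j$-tuples in members of $\mathcal J$. For each $\tau\in T_j$, the query $\mathfrak p$ has a $j$-ary predicate $\mathsf{No}_\tau$. Its rules are as follows, with an auxiliary predicate making every variable range over $K\cup\mathsf{dom}(J)$:

- (i) $\alpha\to\mathsf{No}_\tau(\bar x)$, for each atom $\alpha$ over $\bar x$ and $K$ that is false in $\tau$;
- (ii) $\mathsf{No}_{\tau|\bar y}(\bar y)\to\mathsf{No}_\tau(\bar x)$, for each list $\bar y$ of distinct variables from $\bar x$, where $\tau|\bar y$ is the induced type;
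- (iii) $\bigwedge_{\tau'\in T_{j+1},\ \tau'|\bar x=\tau}\mathsf{No}_{\tau'}(\bar x,y)\to\mathsf{No}_\tau(\bar x)$, if $j<r$;
- (iv) $\bigwedge_{\tau\in T_0}\mathsf{No}_\tau\to\mathsf{Goal}$.

For $J\in\mathcal J$, the atoms $\mathsf{No}_\tau(\bar a)$ with $\tau\ne\mathsf{tp}(J,\bar a)$ give an invariant. Hence no member of $\mathcal J$ satisfies $\mathfrak p$.

**Combining invariants.** Let $V$ be as in claim 2. Call $\tau$ *allowed* for $\bar a$ in $J_g$ if the invariant on $J_g$ omits $\mathsf{No}_\tau(\bar a)$. Choose one member of $\mathcal J$ of each type in $T_0$, and let $\Omega\in\mathcal J$ be the sum of countably infinitely many copies of each. By composition, adding a member of $\mathcal J$ to $\Omega$ does not change its type.

Let $X$ be a set of at most $r$ nulls of $V$. For every summand $J_g$ meeting $X$, let $\bar a_g$ list its nulls in $X$, and choose $I_g\in\mathcal J$ and $\bar b_g$ such that $\mathsf{tp}(I_g,\bar b_g)$ is allowed for $\bar a_g$. Put $I=\Omega\oplus\bigoplus_g I_g$, and let $f$ fix $K$ and send each $\bar a_g$ to $\bar b_g$. We call $(I,f)$ a *picture* of $X$. Its *type* is the type in $I$ of the image of $X$. It is determined by the chosen allowed types. Pictures have three properties.

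- (a) *The map $f$ preserves all atoms of $V$ over $X\cup K$.* For an atom of a summand meeting $X$, use (i). Any other such atom is ground. By (iv) and (i), it is true in some type in $T_0$, so it belongs to $\Omega$.
- (b) *Every $Y\subseteq X$ has a picture of the restricted type.* Use (ii). Summands that no longer contain a named element are absorbed by $\Omega$.
- (c) *Every $Y\supseteq X$ with $|Y|\le r$ has a picture whose type restricts to the given one.* Add the nulls one at a time using (iii). On entering a new summand, first use (iv).

*Reject* an IDB atom $\alpha$ over $K\cup\mathsf{dom}(V)$ if some picture $(I,f)$ of its nulls has $f(\alpha)\notin I^+$. By Lemma 4, the latter condition depends only on the type of the picture. Rejection is therefore definable as required. Since $\Omega\not\models\mathfrak q$, the atom $\mathsf{Goal}$ is rejected.

Take an instance of a rule of $\mathfrak q$ whose non-IDB atoms lie in $V$ and whose head is rejected. By (c), there is a picture $(I,f)$ of all its nulls that maps the head outside $I^+$. By (a) and Lemma 4, $f$ maps some IDB body atom outside $I^+$. By (b), this atom is rejected. So the unrejected atoms form an invariant, which proves claim 2.

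Finally, suppose $J\not\models\mathfrak p$. Since also $C\not\models\mathfrak p$, claim 2 gives $J\oplus C\not\models\mathfrak q$, that is, $J\in\mathcal J$. This completes claim 1. ∎

## 5 Capturing the Decidable Ontologies

Fix disjoint finite signatures $\mathbf S$ for data and $\mathbf Q$ for queries. The following notion is essentially that of [23, 24].

**Definition 7.** An *ontology* is a set $O$ of pairs $(D,q)$, with $D$ an $\mathbf S$-database and $q$ a BCQ over $\mathbf Q$, such that:

- for each $D$, the queries paired with $D$ include the empty conjunction and are closed under conjunction and logical consequence;
- if $(D,q)\in O$ and $h:\mathsf{dom}(D)\to\mathsf{dom}(D')$ satisfies $h(D)\subseteq D'$, then $(D',h(q))\in O$.

A rule set $\mathcal R$, possibly with further predicates, *defines* $O$ if $O$ consists of the pairs with $(D,\mathcal R)\models q$.

Every first-order theory without equality and constants yields an ontology. If its data and query signatures overlap, one takes for $\mathbf S$ a renamed copy of the data signature.

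Let $U_D$ be the sum of all $q$ with $(D,q)\in O$. We say that $O$ *entails* a datalog query $\mathfrak q$ over $D$ if $U_D\models\mathfrak q$. If $\mathcal R$ defines $O$, this is equivalent to $(D,\mathcal R)\models\mathfrak q$, because $U_D$ and the chase satisfy the same BCQs over $\mathbf Q$.

**Definition 8.** A *query language* is a set $\mathcal L$ of DaMSOQs over $\mathbf Q$ that contains the UCQs and has the following closure property. If $\mathfrak q\in\mathcal L$ and $C$ is finite, then $\mathcal L$ contains every datalog query that holds in $J$ exactly when $J\oplus C\models\mathfrak q$.

An ontology is *$\mathcal L$-decidable* if some algorithm for its datalog entailment problem never errs and halts on all queries from $\mathcal L$.

By composition, the set of all DaMSOQs is a query language. So are the datalog queries equivalent to UCQs, and those equivalent to monadic datalog queries, since a fixed $C$ can be compiled into the query. For these last two languages, Definition 8 is the usual notion of decidability.

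**Observation 9.** *If $O$ has decidable entailment of UCQs, or of monadic datalog queries, then it is $\mathcal L$-decidable for the corresponding language.*

*Proof.* On input $(D,\mathfrak p)$, answer yes upon finding $(D,q)\in O$ with $q\models\mathfrak p$. Answer no upon finding a non-entailed UCQ, respectively monadic datalog query, that is implied by $\mathfrak p$. Courcelle's theorem decides this implication. ∎

We can now state the main result.

**Theorem 10.** *For every ontology $O$ and query language $\mathcal L$, the following are equivalent.*

1. *$O$ is $\mathcal L$-decidable.*
2. *$O$ is defined by an* **acs** *rule set for which, over every $\mathbf S$-database, every non-entailed query of $\mathcal L$ has an automatic countermodel.*

A UCQ is entailed by $O$ iff one of its disjuncts is. Observation 9 thus gives:

**Corollary 11.** *An ontology is decidable iff it is defined by an* **acs** *rule set.*

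Theorem 3 shows that 2 implies 1. For the rest of the section, assume 1. Then $O$ is decidable. Let $\mathcal N$ be the recursively enumerable set of pairs $(D,\mathfrak p)$ on which the algorithm answers no.

We first encode $O$ and $\mathcal N$ in finitely many first-order axioms. We then write rules that enumerate the finite models of these axioms. Finally, we build automatic models of the rules in which the enumerated objects satisfy the axioms only locally. This suffices because each first-order proof involves only finitely many terms.

### 5.1 From an Algorithm to Finitely Many Axioms

We need a version of the theorem of Kleene [17] and Craig and Vaught [9] on finite axiomatizability with extra predicates. Our version retains finite models and provides existential definitions. It is proved in Appendix A.

**Lemma 12.** *Let $\mathcal K$ be a recursively enumerable, isomorphism-closed class of finite nonempty $\sigma$-structures. Let $\Theta$ be a recursively enumerable set of existential second-order sentences true in all of them.*

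*There is a finite set $\Phi$ of equality-free sentences $\forall\bar x\exists y\,\psi$, with $\psi$ quantifier-free, over a relational signature $\sigma'\supseteq\sigma\cup\{\mathsf{Dom},\approx\}$, with the following properties. In each $A\models\Phi$, the relation $\approx$ is a congruence and all $\sigma$-atoms lie within $\mathsf{Dom}$. Writing $A^\circ$ for the $\sigma$-structure on $\mathsf{Dom}/{\approx}$:*

1. *every member of $\mathcal K$ is $A^\circ$ for a finite $A\models\Phi$ in which $\approx$ is equality;*
2. *for each $\exists\bar F\,\theta\in\Theta$, there are equality-free existential formulas that define, in every finite or infinite $A\models\Phi$, relations $\bar F$ making $\theta$ true in $A^\circ$.*

**The class $\mathcal K$.** Let $\sigma=\mathbf S\cup\mathbf Q\cup\{\mathsf{Con},\mathsf{Nul},\mathsf{Mem}\}$. For $(D,q)\in O$, define a structure $B_{D,q}$ with three kinds of elements: the constants of $D$, marked $\mathsf{Con}$; the variables of $q$, marked $\mathsf{Nul}$; and the subsets of $\mathsf{dom}(D)$. Its other atoms are those of $D$ and $q$, and $\mathsf{Mem}(z,a)$ whenever $a\in z$. Let $\mathcal K$ be the class of these structures, up to isomorphism.

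**The sentences $\Theta$.** Let $(D,\mathfrak p)\in\mathcal N$ and $K=\mathsf{dom}(D)$. In any $\sigma$-structure $B$, a tuple $\bar z=(z_c)_{c\in K}$ *describes* a map $h:\mathsf{Con}^B\to K$ if

- $h(a)=c\iff\mathsf{Mem}(z_c,a)$, for all $a\in\mathsf{Con}^B$ and $c\in K$; and
- $h$ sends all $\mathbf S$-atoms over $\mathsf{Con}^B$ into $D$.

Define an instance $B^h$ over $K$ as follows. In each $\mathbf Q$-atom of $B$, and in all possible ways, treat each argument $a$ either as a null, provided $a\in\mathsf{Nul}^B$, or as the constant $h(a)$, provided $a\in\mathsf{Con}^B$.

We put into $\Theta$ the sentence saying: *for every $\bar z$ that describes a map $h$, the query $\mathfrak p$ has an invariant on $B^h$.*

Here is its existential second-order form. An IDB atom is given by its null arguments $\bar x$ and its *pattern* $\pi$, which records the predicate and the constant arguments with their positions. Quantify relations $F_\pi(\bar z,\bar x)$, meaning that this atom is *absent* from the invariant for $\bar z$. For all $\bar z$ that describe a map, the matrix asserts $F_{\mathsf{Goal}}(\bar z)$. It also asserts each rule obtained from a rule of $\mathfrak p$ by replacing some variables by constants from $K$, with the remaining variables ranging over $\mathsf{Nul}$.

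This sentence is true in $\mathcal K$. For $B=B_{D',q}$ we have $B^h=h(q)$ and $(D,h(q))\in O$. So $B^h$ maps into $U_D$, which does not satisfy $\mathfrak p$.

Fix $\Phi$ and $\sigma'$ as given by Lemma 12.

### 5.2 Rules That Enumerate Finite Models

The rule set $\mathcal R$ splits a set into finitely many *cells*, which stand for the elements of a structure. It records relations on cells in a *table* and assigns constants to cells by a *map*. If the table satisfies $\Phi$ and the map respects the database, it outputs the $\mathbf Q$-atoms.

The letters $x,y,z$ denote variables of sort $\mathsf{Set}$, the letter $w$ has sort $\mathsf{Tab}$, and $h$ has sort $\mathsf{Map}$. The corresponding unary atoms are tacitly added to the body for universal variables and to the head for existential ones. The letters $c$ and $o$ denote unsorted variables.

**Sets and tables.** For all $P,P'\in\sigma'$ and all positions $i$:

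1. $\to\exists x\,y\,w\,h\ \big(\mathsf{Top}(x)\wedge\mathsf{Cell}(x)\wedge\mathsf{Empty}(y)\wedge\mathsf{Blank}(w)\wedge\mathsf{Nil}(h)\big)$
2. $\mathsf{Cell}(x)\to\exists y\,z\ \big(\mathsf{Cell}(y)\wedge\mathsf{Cell}(z)\wedge\mathsf{Union}(y,z,x)\wedge\mathsf{Disj}(y,z)\big)$
3. $\to\exists x\ \mathsf{Union}(y,z,x)$
4. $\mathsf{Disj}(x,y)\to\mathsf{Disj}(y,x)$, and $\mathsf{Union}(y,z,x)\wedge\mathsf{Disj}(x,x')\to\mathsf{Disj}(y,x')\wedge\mathsf{Disj}(z,x')$
5. $\mathsf{Blank}(w)\to\mathsf{Out}_P(w,\bar x)$
6. $\to\exists w'\ \big(\mathsf{Add}_P(w,\bar x,w')\wedge\mathsf{In}_P(w',\bar x)\big)$
7. $\mathsf{Add}_P(w,\bar x,w')\wedge\mathsf{In}_{P'}(w,\bar y)\to\mathsf{In}_{P'}(w',\bar y)$
8. $\mathsf{Add}_P(w,\bar x,w')\wedge\mathsf{Out}_{P'}(w,\bar y)\to\mathsf{Out}_{P'}(w',\bar y)$, for $P'\ne P$
9. $\mathsf{Add}_P(w,\bar x,w')\wedge\mathsf{Out}_P(w,\bar y)\wedge\mathsf{Disj}(x_i,y_i)\to\mathsf{Out}_P(w',\bar y)$
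10. $\mathsf{Empty}(y)\to\mathsf{In}_{\mathsf{Mem}}(w,x,y)\wedge\mathsf{Out}_{\mathsf{Mem}}(w,x,y)$

**Maps.**

11. $P(\bar c)\to\mathsf{Con}(c_i)$, for $P\in\mathbf S$ and all $i$
12. $\mathsf{Con}(c)\to\exists h'\ \big(\mathsf{Ext}(h,x,h')\wedge\mathsf{Val}(h',x,c)\big)$
13. $\mathsf{Ext}(h,x,h')\wedge\mathsf{Val}(h,y,c)\to\mathsf{Val}(h',y,c)$

**Checks.** For $\varphi=\forall\bar x\exists y\,\psi$ in $\Phi$, write $\psi$ in disjunctive normal form. For each disjunct $\delta$, obtain $\delta^w$ by replacing the literals $P(\bar t)$ and $\neg P(\bar t)$ with $\mathsf{In}_P(w,\bar t)$ and $\mathsf{Out}_P(w,\bar t)$.

14. $\mathsf{Cell}(y)\wedge\delta^w(\bar x,y)\to\mathsf{Ok}_\varphi(w,h,\bar x)$
15. $\mathsf{Out}_P(w,\bar x)\to\mathsf{Ok}_P(w,h,\bar x)$, and $P(\bar c)\wedge\bigwedge_i\mathsf{Val}(h,x_i,c_i)\to\mathsf{Ok}_P(w,h,\bar x)$, for $P\in\mathbf S\cup\{\mathsf{Con}\}$
16. $\mathsf{Union}(y,z,x)\wedge G(\dots y\dots)\wedge G(\dots z\dots)\to G(\dots x\dots)$, for each set position of each $\mathsf{In}$, $\mathsf{Out}$ or $\mathsf{Ok}$ predicate $G$
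17. $\mathsf{Nil}(h)\wedge\mathsf{Cell}(x)\wedge\mathsf{In}_{\mathsf{Dom}}(w,x)\wedge\mathsf{In}_{\mathsf{Mem}}(w,x,y)\wedge\mathsf{Out}_{\mathsf{Mem}}(w,x,z)\to\mathsf{Sep}(w,h,y,z)$
18. $\mathsf{Ext}(h,x,h')\wedge\mathsf{Union}(y,x,y')\wedge\mathsf{Union}(z,x,z')\wedge\mathsf{Sep}(w,h,y',z)\wedge\mathsf{Sep}(w,h,y,z')\to\mathsf{Sep}(w,h',y,z)$
19. $\mathsf{Top}(x)\wedge\mathsf{Empty}(y)\wedge\mathsf{Sep}(w,h,y,y)\wedge\bigwedge_{\xi\in\Phi\cup\mathbf S\cup\{\mathsf{Con}\}}\mathsf{Ok}_\xi(w,h,x,\dots,x)\to\mathsf{Acc}(w,h)$

The purpose of $\mathsf{Sep}$ is to ensure that the map is described by elements of the table. Rules cannot test two constants for inequality, so rule 18 checks every way of dividing the assigned cells into two groups.

**Output.**

20. $\mathsf{Acc}(w,h)\wedge\mathsf{Cell}(x)\wedge\mathsf{In}_{\mathsf{Nul}}(w,x)\to\exists o\ \mathsf{Img}(w,h,x,o)$
21. $\mathsf{Acc}(w,h)\wedge\mathsf{Cell}(x)\wedge\mathsf{In}_{\mathsf{Con}}(w,x)\wedge\mathsf{Val}(h,x,c)\to\mathsf{Img}(w,h,x,c)$
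22. $\mathsf{In}_P(w,\bar x)\wedge\bigwedge_i\mathsf{Img}(w,h,x_i,o_i)\to P(\bar o)$, for $P\in\mathbf Q$

**Lemma 13.** *If $(D,q)\in O$, then $(D,\mathcal R)\models q$.*

*Proof.* Take a finite $A\models\Phi$ with $A^\circ=B_{D,q}$ in which $\approx$ is equality. We argue in the chase.

Rules 1, 2 and 4 split the top cell into cells $x_a$, one for each element $a$ of $A$, with $\mathsf{Disj}(x_a,x_b)$ for $a\ne b$. Add the atoms of $A$ to the blank table one by one. By rules 5–9, the resulting table $w$ has an $\mathsf{In}$-atom for each tuple present in a relation of $A$, and an $\mathsf{Out}$-atom for each absent tuple.

Let $\mathsf{dom}(D)=\{c_1,\dots,c_n\}$. Rules 11–13 build a map $h$ by assigning $c_1,\dots,c_n$ to their cells, in this order. Rules 14 and 15 derive all $\mathsf{Ok}$-atoms on tuples of the cells $x_a$, and rule 16 lifts them to the top cell.

Next, start with the pair of empty sets and add $x_{c_n},\dots,x_{c_1}$, each to one of the two components. Each of the $2^n$ resulting pairs corresponds to a subset of $\mathsf{dom}(D)$, which is an element of $A$. By rules 10 and 16, the cell of that element satisfies the body of rule 17 for this pair. Then $n$ rounds of rule 18 yield the $\mathsf{Sep}$-atom required by rule 19.

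Thus $\mathsf{Acc}(w,h)$ holds, and rules 20–22 produce a copy of $q$. ∎

### 5.3 Automatic Models of the Rules

Fix an $\mathbf S$-database $D$ and let $K=\mathsf{dom}(D)$. We interpret cells as infinite sets and evaluate relations only on small sets of vertices. This local semantics is modelled on the relativized representations of algebraic logic [16]. The underlying tree is that of plays with $k$ pebbles [1], and relations are coded as in guarded second-order logic [15].

**Faces and dense sets.** Let $k\ge2$. The *vertices* are the nonempty words in $\mathcal T_k$. If the letter $i$ occurs in $u$, let $u[i]$ be the longest prefix of $u$ ending in $i$. A *face* is a subset of $\{u[i]\mid i\text{ occurs in }u\}$ for some word $u$. A tuple of vertices is *local* if its entries form a face. For vertex sets $x_1,\dots,x_m$, let $[\bar x]$ be the set of local tuples in $x_1\times\dots\times x_m$.

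A vertex set $x$ is *dense* if, for every face $F$ with $|F|<k$, there are infinitely many $b\in x$ such that $F\cup\{b\}$ is a face.

The set of all vertices is dense. Indeed, if $F$ comes from $u$ and none of its vertices ends in $i$, then each of $ui,uii,\dots$ extends $F$. Moreover, every dense set splits into two disjoint dense sets. To see this, list the faces of size below $k$, each infinitely often. At each step put one unused extension into each part, and distribute the remaining vertices arbitrarily.

**The model $M_k$.** Its terms are the constants in $K$ and four disjoint kinds of nulls:

- *sets* $x$ of vertices;
- *tables* $w$, consisting of a set $P^w$ of local tuples for each $P\in\sigma'$;
- *maps* $h$, consisting of a vertex set $h_c$ for each $c\in K$;
- *triples* $(w,h,x)$.

For $K'\subseteq K$, write $h_{K'}=\bigcup_{c\in K'}h_c$. The $\mathbf S$-atoms are those of $D$, and $\mathsf{Con}$ holds exactly on $K$. The sort predicates, $\mathsf{Top}$ (the set of all vertices), $\mathsf{Empty}$, $\mathsf{Union}$ and $\mathsf{Disj}$ have their evident meanings. $\mathsf{Blank}$ and $\mathsf{Nil}$ say that all components are empty. The other predicates are interpreted as follows.

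| Atom | Meaning |
|---|---|
| $\mathsf{Cell}(x)$ | $x$ is dense |
| $\mathsf{In}_P(w,\bar x)$ | $[\bar x]\subseteq P^w$ |
| $\mathsf{Out}_P(w,\bar x)$ | $[\bar x]\cap P^w=\emptyset$ |
| $\mathsf{Add}_P(w,\bar x,w')$ | $w'$ is $w$ with $[\bar x]$ added to $P^w$ |
| $\mathsf{Val}(h,x,c)$ | $x\subseteq h_c$ |
| $\mathsf{Ext}(h,x,h')$ | $h'$ is $h$ with $x$ added to one $h_c$ |
| $\mathsf{Ok}_\varphi(w,h,\bar x)$ | for each face $F$ of size below $k$ and all $a_i\in F\cap x_i$, there is $b$ such that $F\cup\{b\}$ is a face and $\psi(\bar a,b)$ holds in $w$ |
| $\mathsf{Ok}_P(w,h,\bar x)$ | for each $\bar a\in[\bar x]\cap P^w$, there is $P(\bar c)\in M_k$ with $a_i\in h_{c_i}$ for all $i$ |
| $\mathsf{Sep}(w,h,y,z)$ | for each $K'\subseteq K$, there is a dense $x\subseteq\mathsf{Dom}^w$ with $[x,y\cup h_{K'}]\subseteq\mathsf{Mem}^w$ and $[x,z\cup h_{K\setminus K'}]\cap\mathsf{Mem}^w=\emptyset$ |

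Finally, the $\mathsf{Acc}$-, $\mathsf{Img}$- and $\mathbf Q$-atoms are exactly those produced by rules 19–22, where rule 20 uses the witness $o=(w,h,x)$.

**Lemma 14.** *$M_k$ is an automatic model of $(D,\mathcal R)$.*

*Proof.* A set $P$ of local $m$-tuples is coded by the $k^m$ sets
$$\{u\mid (u[i_1],\dots,u[i_m])\text{ is defined and lies in }P\}.$$
The partial functions $u\mapsto u[i]$ are MSO-definable, and so is infinity of a set of nodes. Hence the set of codes and all the conditions above are MSO-definable.

Rules 1 and 2 hold by the two facts about dense sets. Rules 3–13 and 15–17 follow directly from the definitions; for rule 9, note that $x_i\cap y_i=\emptyset$ implies $[\bar x]\cap[\bar y]=\emptyset$. Rules 19–22 hold by construction.

For rule 14, take $F$ and $\bar a$ as in the table. By density, some $b\in y$ extends $F$ to a face. Every tuple over $\bar a,b$ is then local, so $\delta^w(\bar x,y)$ implies $\delta(\bar a,b)$.

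For rule 18, suppose $h'$ adds $x$ to $h_c$, and let $K'\subseteq K$. If $c\in K'$, the first $\mathsf{Sep}$-atom of the body supplies the required dense set. Otherwise the second one does. ∎

**Local truth.** A structure on the vertices *locally satisfies* $\forall\bar x\exists y\,\psi$ if, for every face $F$ with $|F|<k$ and every $\bar a$ in $F$, there is $b$ such that $F\cup\{b\}$ is a face and $\psi(\bar a,b)$ holds. Universal sentences are included by means of a dummy variable $y$.

**Lemma 15.** *Let $\Gamma$ be a finite set of equality-free sentences of this form. Suppose $\Gamma\models\forall\bar x\exists\bar y\,\chi$, with $\chi$ quantifier-free and equality-free. Then for all large $k$, in every structure that locally satisfies $\Gamma$, each local tuple $\bar a$ extends to a local tuple $\bar a\bar b$ satisfying $\chi$.*

*Proof.* Skolemize $\Gamma$ and regard $\bar x$ as constants, adding one if $\bar x$ is empty. By Herbrand's theorem, finitely many ground instances of the Skolemized sentences propositionally imply a finite disjunction of formulas $\chi(\bar x,\bar t)$. Let $T$ be a finite subterm-closed set containing $\bar x$, these $\bar t$, and the Skolem terms of these instances. Take $k>|T|$.

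Map $\bar x$ to $\bar a$. Map the other terms of $T$ to vertices in order of depth, choosing for each Skolem term a witness given by local satisfaction. At every stage, the vertices used form a face of size below $k$. All the ground instances become true, and hence so does one of the formulas $\chi(\bar x,\bar t)$. ∎

**Invariants on the summands.** For $g=(w,h)$ with $\mathsf{Acc}(w,h)$, let $J_g$ be the set of $\mathbf Q$-atoms that rule 22 produces from $g$. Its nulls are triples $(w,h,x)$, so the $\mathbf Q$-part of $M_k$ is $\bigoplus_g J_g$.

**Lemma 16.** *Let $(D,\mathfrak p)\in\mathcal N$. For all large $k$, every $J_g$ carries an invariant of $\mathfrak p$ that is MSO-definable in $\mathcal T_k$, uniformly in $g$.*

*Proof.* Introduce unary predicates $V_c$ and $Z_c$ for $c\in K$. Let $\Gamma$ consist of $\Phi$, the sentences $\exists z\,Z_c(z)$, and the universal closures of

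$$P(\bar x)\to\bigvee_{P(\bar c)\in M_k}\ \bigwedge_i V_{c_i}(x_i)\qquad(P\in\mathbf S\cup\{\mathsf{Con}\}),$$

$$Z_c(z)\to\mathsf{Dom}(z)\wedge\big(V_c(x)\to\mathsf{Mem}(z,x)\big)\wedge\bigwedge_{c'\ne c}\big(V_{c'}(x)\to\neg\mathsf{Mem}(z,x)\big).$$

The set $\Gamma$ depends on $D$ but not on $k$.

Each accepted $g=(w,h)$ gives a structure that locally satisfies $\Gamma$. Interpret $\sigma'$ by $w$ and $V_c$ by $h_c$. Let $Z_c$ consist of all $z$ for which the conclusion of the last formula holds whenever $(z,x)$ is local. The $\mathsf{Ok}$-atoms in rule 19 give $\Phi$ and the first displayed family. The $\mathsf{Sep}$-atom, with $K'=\{c\}$, shows that $Z_c$ is dense.

*Consequences of $\Gamma$.* Let $A$ be an ordinary model of $\Gamma$. The sets $V_c$ are disjoint and cover $\mathsf{Con}$. Every choice of elements $z_c\in Z_c$ describes in $A^\circ$ the same map $\eta$, given by $\eta(a)=c$ iff $V_c(a)$.

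Lemma 12 supplies existential definitions of the relations $F_\pi$ belonging to $(D,\mathfrak p)$. For an IDB atom $\beta$ with pattern $\pi$ and variable arguments $\bar x$, let $\nu_\beta$ be the existential formula
$$\exists\bar z\ \Big(\bigwedge_c Z_c(z_c)\wedge F_\pi(\bar z,\bar x)\Big).$$
These formulas define the complement of an intersection of invariants on $(A^\circ)^\eta$. That intersection is again an invariant.

For a $\mathbf Q$-atom $\alpha$ over variables and $K$, obtain $\varepsilon_\alpha$ by replacing each occurrence of a constant $c$ with a new existentially quantified variable satisfying $\mathsf{Con}$ and $V_c$. On nulls, $\varepsilon_\alpha$ expresses that $\alpha$ belongs to $(A^\circ)^\eta$.

It follows that $\Gamma\models\nu_{\mathsf{Goal}}$. Moreover, take a rule of $\mathfrak p$ with some variables replaced by constants from $K$. Let $\bar x$ be its remaining variables, $\alpha_j$ its $\mathbf Q$-atoms, $\beta_l$ its IDB body atoms and $\beta$ its head. Then $\Gamma$ entails

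$$\forall\bar x\ \Big(\bigwedge_i\mathsf{Nul}(x_i)\wedge\bigwedge_j\varepsilon_{\alpha_j}\wedge\nu_\beta\ \to\ \bigvee_l\nu_{\beta_l}\Big). \tag{‡}$$

Each of these finitely many sentences has a prenex form $\forall^*\exists^*$. Choose $k$ large enough for Lemma 15 to apply to all of them, and larger than their numbers of variables.

*The invariant.* Call an IDB atom $\beta$ over $K\cup\mathsf{dom}(J_g)$ *refuted* if one can choose a vertex $a_o\in x$ for each null $o=(w,h,x)$ of $\beta$ such that $\nu_\beta$ holds at these vertices, with witnesses that form a face together with them. This condition is MSO-definable, uniformly in $g$. By Lemma 15, $\mathsf{Goal}$ is refuted.

Consider a rule instance whose $\mathbf Q$-atoms lie in $J_g$ and whose head is refuted. Start with the face that refutes the head. Using density, extend it by a vertex $a_o\in x$ for each other null $o=(w,h,x)$ of the instance. Each occurrence of a constant $c$ in a $\mathbf Q$-atom was produced by rule 21 from a dense subset of $\mathsf{Con}^w\cap h_c$. Extend the face by a vertex of that set too.

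The $\mathsf{In}$-atoms used in rules 20–22 show that these vertices witness the premise of the appropriate sentence (‡). By Lemma 15, some $\nu_{\beta_l}$ holds at the same vertices $a_o$, with witnesses in a common face. Hence some body atom is refuted, and the unrefuted atoms form an invariant. ∎

### 5.4 Concluding the Proof

Let $\mathfrak q\in\mathcal L$ with $U_D\not\models\mathfrak q$, and apply Lemma 6 to $U_D$. The resulting query $\mathfrak p$ belongs to $\mathcal L$ by Definition 8, and it is not entailed. Therefore $(D,\mathfrak p)\in\mathcal N$.

For large $k$, Lemma 16 gives uniformly definable invariants of $\mathfrak p$ on the summands $J_g$. Two nulls lie in the same summand iff they have the same components $w$ and $h$. So Lemma 6 yields an invariant of $\mathfrak q$ on $M_k$ that is definable in $\mathcal T_k$. With Lemma 14, this is an automatic countermodel.

In particular, $\mathcal R$ entails no pair outside $O$. By Lemma 13, it defines $O$.

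It remains to obtain membership in **acs**, which also concerns databases and queries that use auxiliary predicates. The following lemma, proved in Appendix B, does this and completes the proof of Theorem 10.

**Lemma 17.** *Suppose $\mathcal R$ defines $O$ and has automatic countermodels for all non-entailed UCQs over $\mathbf Q$ and all $\mathbf S$-databases. Then some* **acs** *rule set $\widehat{\mathcal R}$ defines $O$. Moreover, for every $\mathbf S$-database $D$, each datalog query over $\mathbf Q$ with an automatic countermodel over $(D,\mathcal R)$ also has one over $(D,\widehat{\mathcal R})$.*

## 6 Limits of the Characterization

### 6.1 Comparing ACS and FCS

We return to the example of the introduction.

**Theorem 18.** *There is an ontology with decidable entailment of all datalog queries such that, for every rule set defining it, some non-entailed BCQ holds in all tree-like models. This ontology is defined by an* **acs** *rule set, but by no* **fc**, **bts**, **fcs** *or finite-partitionwidth set.*

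*Proof.* Let $\mathbf S=\emptyset$ and $\mathbf Q=\{E\}$. Take the BCQs that hold in some finite triangle-free graph. A datalog query is entailed iff it does not imply the UCQ "there is a loop or a triangle, in any orientation". Courcelle's theorem decides this.

Let $M$ be a model of a defining rule set in which the symmetric triangle query fails. The symmetric part of $E$ is a loopless triangle-free graph $G$. Every finite triangle-free graph maps into $G$, so the finite induced subgraphs of $G$ have unbounded chromatic number.

Suppose $M$ is tree-like. By composition, adjacency between a vertex inside a subtree and one outside depends only on their MSO types in these two parts. Hence the finite induced subgraphs of $G$ have bounded rank-width. But Dvořák and Král' [10] proved that, for graphs of bounded rank-width, the chromatic number is bounded in terms of the clique number. This is a contradiction. ∎

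### 6.2 ACS and Unrestricted Datalog

The Sum Lemma depends on there being finitely many types. Without MSO-definability, automatic countermodels can be impossible to arrange even for a single query.

**Proposition 19.** *There are a decidable ontology and a non-entailed datalog query that has no automatic countermodel under any rule set defining the ontology.*

*Proof.* Let $X\subseteq\mathbb N$ be decidable but not primitive recursive, and let $\mathbf S=\emptyset$. For each $n$, take a directed path of length $n$ with a marked start. Colour its end red if $n\in X$ and blue otherwise. The BCQs true in the sum of these paths form an ontology. It is decidable, since a connected query cannot reach both ends of a path longer than itself, and both colours occur on arbitrarily long paths.

A datalog query can ask for a red and a blue path of equal length, and this query is not entailed. In any countermodel, the BCQ describing a red path of length $n$ holds iff $n\in X$. Rabin's decision procedure is primitive recursive, so an automatic countermodel would make $X$ primitive recursive. ∎

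## 7 Conclusions and Future Work

Up to auxiliary predicates, the existence of automatic countermodels is necessary and sufficient for decidable querying, both for conjunctive queries and for DaMSOQs. No class of rule sets with decidable BCQ entailment, including **fus**, can therefore define an ontology that **acs** does not. The result concerns expressive power: it does not say that a given decidable rule set is itself **acs**, and it cannot come with a general complexity bound.

Several questions remain.

- Do automata on finite words or finite trees suffice for Corollary 11? Our cells are necessarily infinite.
- Is there an analogue for disjunctive theories, where an entailed UCQ need not have an entailed disjunct?
- Which ontologies are defined by **fus**, **fcs** and **fc** rule sets?

## Appendix A: Proof of Lemma 12

**Recognizing $\mathcal K$.** Fix a machine that accepts exactly the encodings of members of $\mathcal K$. Consider the finite $(\sigma\cup\{\mathsf{Dom}\})$-structures whose $\mathsf{Dom}$-part has an encoding accepted within $n$ steps, where $n$ is the size of the whole structure. This class is isomorphism-closed and in NP. By Fagin's theorem [11], it consists of the reducts of the finite models of a first-order sentence $\varphi_0$.

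**Coding $\Theta$.** We may assume that each matrix $\theta$ uses only $\neg,\wedge,\exists$ and variables $v_1,\dots,v_m$, for some $m$ depending on $\theta$. We may also assume that every quantified relation occurs only in the form $F(v_1,\dots,v_m)$. To achieve this, first rename the variables so that their indices exceed all arities. Then replace each $F(y_1,\dots,y_l)$ by
$$\exists v_1\dots v_l\,\Big(\bigwedge_i v_i=y_i\wedge\exists v_{l+1}\dots v_m\,\widehat F(v_1,\dots,v_m)\Big).$$
The old relations are projections of the new ones, so existential definability carries over. Use different relation symbols for different sentences.

Number formulas effectively, and consider the following recursively enumerable relations on $\mathbb N$:

- $\mathsf{Ax}(f)$: the formula $f$ is the matrix of a member of $\Theta$;
- $\mathsf{Not}(f,g)$, $\mathsf{And}(f,g,g')$ and $\mathsf{Ex}(f,i,g)$: the formula $f$ is $\neg g$, $g\wedge g'$ or $\exists v_i\,g$, respectively;
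- $\mathsf{At}_P(f,i_1,\dots,i_l)$, for $P\in\sigma\cup\{=\}$: the formula $f$ is $P(v_{i_1},\dots,v_{i_l})$.

Like all recursively enumerable relations, they are computed by a datalog program $\Pi$ over $\mathbb N$ with predicates for zero and successor.

**The axioms.** Let $\varphi$ be a first-order sentence stating the following.

1. $L$ is a linear order with a first and a last element, and every other element than the last has an immediate successor. Predicates for the first element, the last element and the successor relation are defined accordingly.
2. $\mathsf{Dom}$ is a nonempty subset of $L$ containing the arguments of all $\sigma$-atoms. Both $\varphi_0$ and the rules of $\Pi$ hold on $L$.
3. There is a set of *assignments*, exactly one of which is marked as the base. A ternary relation makes each assignment $s$ a function $L\to\mathsf{Dom}$, and distinct assignments give distinct functions. All updates $s[i\mapsto a]$ exist, and a 4-ary predicate denotes the update operation.
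4. A relation $\mathsf{Sat}$ between $L$ and the assignments satisfies:
   - if $\mathsf{At}_P(f,\bar\imath)$, then $\mathsf{Sat}(f,s)\leftrightarrow P(s(\bar\imath))$;
   - if $\mathsf{Not}(f,g)$, then $\mathsf{Sat}(f,s)\leftrightarrow\neg\mathsf{Sat}(g,s)$;
   - if $\mathsf{And}(f,g,g')$, then $\mathsf{Sat}(f,s)\leftrightarrow\mathsf{Sat}(g,s)\wedge\mathsf{Sat}(g',s)$;
   - if $\mathsf{Ex}(f,i,g)$, then $\mathsf{Sat}(f,s)\leftrightarrow\exists a\in\mathsf{Dom}\ \mathsf{Sat}(g,s[i\mapsto a])$;
   - if $\mathsf{Ax}(f)$, then $\mathsf{Sat}(f,s)$.

**Finite models.** Let $B\in\mathcal K$. Take $L=\{0,\dots,n-1\}$ with $n$ large enough to hold $B$ as its $\mathsf{Dom}$-part and to satisfy $\varphi_0$. Interpret the predicates of $\Pi$ by its least model on $L$, which is contained in the true relations. Let the assignments be all functions $L\to B$.

Choose witnesses in $B$ for all sentences of $\Theta$, and interpret any other relation symbols arbitrarily. Let $\mathsf{Sat}(f,s)$ mean that the formula $f$ holds under $s$, with variables of index at least $n$ set to a fixed element. This gives a finite model of $\varphi$.

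**Defining the witnesses.** Fix $\exists\bar F\,\theta\in\Theta$. Choose $n_0>m$ so large that $\Pi$ derives, on $\{0,\dots,n_0-1\}$, the atom $\mathsf{Ax}(\theta)$ and the atoms describing all subformulas of $\theta$. Consider any model of $\varphi$.

Suppose first that $|L|\ge n_0$. The first $n_0$ elements of $L$ are existentially definable, and the atoms just mentioned hold on them. Let $s_{\bar a}$ be the base assignment updated by $1\mapsto a_1,\dots,m\mapsto a_m$. Define $F(\bar a)$ to mean $\mathsf{Sat}(F(v_1,\dots,v_m),s_{\bar a})$. This definition is existential.

By item 3, updating $s_{\bar a}$ at a position $i\in\{1,\dots,m\}$ gives the assignment of the updated tuple. Induction on subformulas $f$ of $\theta$ therefore shows that $\mathsf{Sat}(f,s_{\bar a})$ holds iff $f$ is true of $\bar a$ in the $\mathsf{Dom}$-part with these relations $\bar F$. Since $\mathsf{Ax}(\theta)$ holds, $\theta$ is true.

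Suppose now that $|L|<n_0$. By $\varphi_0$, the $\mathsf{Dom}$-part belongs to $\mathcal K$, so witnesses exist. There are finitely many possibilities for the ordered $(\sigma\cup\{\mathsf{Dom}\})$-structure on $L$. Each is recognized by an existential formula that lists $L$ from first to last and states its diagram. For each possibility, choose witnesses and list their tuples explicitly.

All these cases are existentially definable and mutually exclusive, so the disjunction of their definitions works in every model.

**Normal form.** Introduce a predicate for every subformula of $\varphi$, with all variables of $\varphi$ as arguments. The axioms that define these predicates and assert $\varphi$ have the form $\forall\bar x\exists y\,\psi$. Finally, replace equality by $\approx$, both in the axioms and in the existential definitions, and add the congruence axioms. This yields $\Phi$. ∎

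## Appendix B: Proof of Lemma 17

The new rule set runs $\mathcal R$ afresh again and again, each time for a bounded number of steps. Auxiliary atoms in the database can then corrupt only finitely many finite runs. The output of a run passes along a chain of links, so a short query cannot distinguish a distant run from a *sink* in which everything holds. The sink and the collapse rule are variants of the emergency brake in [7].

**The rules.** For each predicate $P$ of $\mathcal R$, $\mathbf S$ or $\mathbf Q$, let $P'(u,t,\bar x)$ mean that $P(\bar x)$ holds in run $u$ at time $t$. Time counts down. For $P\in\mathbf Q$, add a predicate $P''$. The rules of $\widehat{\mathcal R}$ are:

- **(start)** $\to\exists u\,t\,s\ \big(\mathsf{Zero}(u)\wedge\mathsf{Time}(t)\wedge\mathsf{Start}(u,t)\wedge\mathsf{Sink}(s)\big)$.
- **(time)** $\mathsf{Time}(t)\to\exists t'\,\big(\mathsf{Next}(t,t')\wedge\mathsf{Time}(t')\big)$, and rules making $\mathsf{Lt}$ a transitive relation containing $\mathsf{Next}$.
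- **(spawn)** $\mathsf{Start}(u,t)\wedge\mathsf{Next}(t,t')\to\exists u'\,\big(\mathsf{Start}(u',t')\wedge\mathsf{Link}(u',u)\big)$.
- **(run)**
  - $\mathsf{Start}(u,t)\wedge P(\bar x)\to P'(u,t,\bar x)$, for $P\in\mathbf S$.
  - $P'(u,t,\bar x)\wedge\mathsf{Lt}(t',t)\to P'(u,t',\bar x)$.
  - $\beta'(u,t)\wedge\mathsf{Lt}(t',t)\to\exists\bar z\,\eta'(u,t')$, for each rule $\beta\to\exists\bar z\,\eta$ of $\mathcal R$. An empty $\beta'$ is replaced by $\mathsf{Start}(u,t)$.
- **(relay)** For $P\in\mathbf Q$:
  - $P'(u,t,\bar x)\to P''(u,\bar x)$.
  - $P''(u',\bar x)\wedge\mathsf{Link}(u',u)\to P''(u,\bar x)$.
  - $P''(u,\bar x)\wedge\mathsf{Zero}(u)\to P(\bar x)$.
- **(any)** $G(\bar y)\to\mathsf{Any}(y_i)$, for every predicate $G$ and position $i$.
- **(sink)** $\mathsf{Sink}(s)\to\mathsf{Link}(s,s)$, and $\mathsf{Sink}(s)\wedge\bigwedge_i\mathsf{Any}(y_i)\to G(s,\bar y)$ for $G$ equal to $\mathsf{Start}$ or to any $P'$ or $P''$.
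- **(collapse)** $\mathsf{Lt}(t,t)\wedge\bigwedge_i\mathsf{Any}(y_i)\to G(\bar y)$, for every predicate $G$.

Let $\widehat D$ be any database over this signature, and let $D$ be its $\mathbf S$-part. If the $\mathsf{Next}$- and $\mathsf{Lt}$-atoms of $\widehat D$ contain a directed cycle, then (collapse) makes every BCQ entailed. Assume from now on that they do not.

**A universal model $H$.** Apply (start) once, creating $u_0,t_0,s_0$. Attach an infinite $\mathsf{Next}$-chain to $t_0$ and to each constant marked $\mathsf{Time}$, and close $\mathsf{Lt}$. Call the constants and the elements of these chains *times*. Each time has finitely many $\mathsf{Lt}$-predecessors and finitely many $\mathsf{Next}$-successors.

The *runs of depth* $0$ are $u_0$ and the constants that are not sinks. For each run $u$ and each match of (spawn) at $u$, create a fresh child run, one level deeper. Each depth has finitely many runs. Chase (run) within each run. The result is finite for each run, since time strictly decreases at each simulated step.

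Now close under the datalog rules. At sinks, (spawn) and (run) hold without new nulls. The result $H$ is a model obtained by rule applications, so it is universal.

The content of a run that is not a constant, with $u$ and $t$ dropped, maps into the chase of $(D,\mathcal R)$. Conversely, if its starting time has a chain of $\ell$ predecessors, then it contains a homomorphic image of the first $\ell$ chase steps. Different runs share no simulated nulls. For $\widehat D=D$, the $\mathbf Q$-part of $H$ is the sum of the outputs of these runs. Hence $\widehat{\mathcal R}$ defines $O$.

**An automatic model $\widehat M$.** Let $n\ge|\mathsf{dom}(\widehat D)|$, and let $M$ be an automatic model of $(D,\mathcal R)$ over $\mathsf{dom}(D)$. Repeat the construction of $H$, but stop at the runs of depth $n+1$, which we call *boundary runs*. Instead of chasing a boundary run $v$, take a fresh copy $M_v$ of $M$ and add
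$$\mathsf{Link}(v,v),\qquad\mathsf{Start}(v,t),\qquad P'(v,t,\bar a)$$
for all times $t$ and all $P(\bar a)\in M_v$. Then close under the datalog rules.

At $v$, the rule (spawn) is witnessed by $v$ itself, and (run) holds because $M$ is a model. So the result $\widehat M$ is a model. It is automatic, since it is first-order definable from finitely many copies of $M$, finitely many copies of $(\mathbb N,<)$, and finitely many named elements.

The starting time with which a boundary run was created lies at the end of a $\mathsf{Next}$-path with $n+1$ edges. By acyclicity, it lies on one of the infinite chains. In $H$, the corresponding run therefore has descendants that simulate arbitrarily many chase steps.

**Short queries transfer to $H$.** Let $q$ be a BCQ over the full signature, and let $n$ also bound its number of variables. Choose $M$ to falsify the union of all non-entailed BCQs over $\mathbf Q$ with at most $n$ variables and constants from $D$. Suppose $q$ has a match in $\widehat M$, and let $F$ be the set of terms in its image. We define a homomorphism $f$ from the sub-instance induced by $F$ into $H$.

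Call a run in $F$ *near* if it has a directed $\mathsf{Link}$-path, all of whose nulls lie in $F$, to a run of depth $0$. Boundary runs are not near, as such a path would contain at least $n+1$ nulls. Define $f$ as follows.

- It sends every run that is not near to $s_0$.
- For each boundary run $v$, the $\mathbf Q$-atoms of $M_v$ over $F$ form an entailed BCQ. Hence they map into the content of some descendant of $v$ in $H$. Let $f$ follow this map, and send the other nulls of $M_v$ in $F$ to $s_0$.
- It fixes all remaining terms.

We check the atoms. Atoms with $\mathsf{Time}$, $\mathsf{Next}$, $\mathsf{Lt}$, $\mathsf{Zero}$, $\mathsf{Sink}$ or a predicate of $\mathbf S$ are fixed by $f$, and $\mathsf{Any}$ holds everywhere. A child and its parent in $F$ are either both near or both sent to $s_0$. All other $\mathsf{Link}$-atoms are fixed or are loops at boundary runs. So $\mathsf{Link}$-atoms are preserved.

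An atom with $\mathsf{Start}$, $P'$ or $P''$ whose first argument is mapped to a sink is preserved by (sink). Every other $\mathsf{Start}$- or $P'$-atom belongs to a near run, so it lies in $H$ and is fixed by $f$.

Each remaining $P''$- or $\mathbf Q$-atom either belongs to $\widehat D$ or was relayed from an atom $P''(v,\bar a)$ that originated at some $v$. In the latter case, $P''(v,f(\bar a))\in H$:

- if $v$ is a sink, by (sink);
- if $v$ is a boundary run, by the choice of $f$ and (relay);
- otherwise, because the atom lies in $H$ and $f(\bar a)=\bar a$.

The same links, with loops omitted, relay it in $H$. Thus $f$ is a homomorphism and $q$ is entailed. It follows that $\widehat{\mathcal R}$ is **acs**.

**Datalog queries.** Finally, let $\widehat D=D$, and let $M$ be an automatic countermodel for a datalog query $\mathfrak q$ over $\mathbf Q$. There is exactly one boundary run. The $\mathbf Q$-part of $\widehat M$ is therefore the sum of the $\mathbf Q$-part of $M$ and a finite instance that maps into $M$. By Rabin's theorems, the images of the finitely many extra nulls can be chosen definable. Pulling the invariant of $\mathfrak q$ back along the resulting homomorphism gives a definable invariant on $\widehat M$. ∎
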